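# Beyond the aperture: a sharper Gårding theorem for sector-stable polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anari recently proved that a homogeneous posynomial with no zeros in a sector of aperture $\alpha\pi$ is $\alpha$-fractionally log-concave, and that the exponent $\alpha$ is best possible for posynomials. We show that for polynomials the exponent can be improved exactly when $1/2<\alpha<1$. In this range the coefficients may be arbitrary complex numbers. One admissible exponent is $1-\cot^2(\alpha\pi/2)$. For $\alpha=1-\varepsilon$ it reduces the loss from $\varepsilon$ to $\pi^2\varepsilon^2/4+O(\varepsilon^4)$, which is optimal, including the constant. We also extend Anari's theorem from finite sums of monomials to arbitrary positive mixtures.

## 1. Introduction

For $0<\alpha\le1$ let $\Gamma_\alpha=\{re^{i\vartheta}:r>0,\ |\vartheta|<\alpha\pi/2\}$. A function of $n$ variables is *$\Gamma_\alpha$-stable* if it has no zero in $\Gamma_\alpha^n$. Powers, products and other functions of vectors are taken coordinatewise.

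Let $p$ be homogeneous of degree $d>0$, with no zero in $\mathbb R_{>0}^n$. We call $p$ *$\beta$-fractionally log-concave*, or *$\beta$-FLC*, if
$$x\longmapsto\log|p(x^\beta)|\quad\text{is concave on }\mathbb R_{>0}^n .$$
A positive function that is homogeneous of degree one is concave if and only if it is log-concave. So $p$ is $\beta$-FLC exactly when $|p(x^\beta)|^{1/(\beta d)}$ is concave. When $p$ has nonnegative coefficients, the property becomes stronger as $\beta$ grows.

### Previous results

* Gårding's theorem [G] implies that homogeneous $\Gamma_1$-stable polynomials are $1$-FLC.
* Alimohammadi, Anari, Shiragur and Vuong [AASV] showed that homogeneous $\Gamma_\alpha$-stable generating polynomials are $(\alpha/2)$-FLC.
* Anari [A] extended Gårding's theorem to *posynomials*, that is, finite positive sums of monomials with nonnegative real exponents. By a power substitution, his theorem is equivalent to the statement that **every homogeneous $\Gamma_\alpha$-stable posynomial is $\alpha$-FLC**.

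To my knowledge the last result is the best known, also for polynomials. The example $x^{1/\alpha}+y^{1/\alpha}$ shows that it is sharp for posynomials [A]. However, this example is a polynomial only when $1/\alpha$ is an integer, and the applications to sampling concern polynomials.

### New results

**Theorem 1 (a better exponent).** *Let $1/2<\alpha<1$, and let $p$ be a homogeneous $\Gamma_\alpha$-stable polynomial with complex coefficients.*

*(a) The polynomial $p$ is $\beta$-FLC with*
$$\beta=1-\cot^2\frac{\alpha\pi}{2}.$$
*This exponent exceeds $\alpha$ for all $2/3<\alpha<1$.*

*(b) If $\alpha\le3/4$, then $p$ is $\beta$-FLC with $\beta=\alpha+c_0(2\alpha-1)^2$, where $c_0=10^{-6}$. If $p$ is also real and multi-affine, one may take $\beta=\alpha+c_0(2\alpha-1)$.*

**Theorem 2 (upper bounds).**

*(a) Let $1/2\le\alpha<1$. There is a homogeneous multi-affine $\Gamma_\alpha$-stable polynomial with nonnegative coefficients that is not $\beta$-FLC for any $\beta>\sin^2(\alpha\pi/2)$.*

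*(b) Let $0<\alpha<1/2$ and $\beta>\alpha$. There is a homogeneous $\Gamma_\alpha$-stable polynomial in two variables, with positive coefficients, that is not $\beta$-FLC.*

Let $\beta^*(\alpha)$ be the supremum of those $\beta$ for which every homogeneous $\Gamma_\alpha$-stable polynomial with nonnegative coefficients is $\beta$-FLC. Define $\beta^*_{\rm ma}(\alpha)$ in the same way for multi-affine polynomials.

**Corollary 3.**

1. *$\beta^*(\alpha)=\alpha$ for $0<\alpha\le1/2$, and $\beta^*(\alpha)>\alpha$ for $1/2<\alpha<1$.*
2. *For $1/2<\alpha<1$ and $\tau=\cot(\alpha\pi/2)$,*
$$1-\tau^2\le\beta^*(\alpha)\le\beta^*_{\rm ma}(\alpha)\le\frac1{1+\tau^2}.$$
*In particular, $\beta^*(1-\varepsilon)=1-\frac{\pi^2}{4}\varepsilon^2+O(\varepsilon^4)$.*
3. *On $(1/2,1)$, the gain $\beta^*_{\rm ma}(\alpha)-\alpha$ lies between two positive absolute multiples of $(2\alpha-1)(1-\alpha)$.*

The corollary follows directly from the two theorems. For item 3, use Theorem 1(b) on $(1/2,3/4]$ and Theorem 1(a) on $[3/4,1)$, and note that $\sin^2(\alpha\pi/2)-\alpha$ is smooth and vanishes at $1/2$ and $1$.

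| Exponent $\alpha$ of [A] | Theorem 1(a) | Upper bound |
|---|---|---|
| 0.75 | 0.8284 | 0.8536 |
| 0.80 | 0.8944 | 0.9046 |
| 0.90 | 0.9749 | 0.9756 |

The exact value of $\beta^*$ on $(1/2,1)$ is not determined here. On $(1/2,2/3]$ the gain we prove is numerically small, and $c_0$ has not been optimized.

Our method also gives Anari's conclusion under weaker hypotheses. A *continuous posynomial* of degree $d$ is a function $\int z^b\,d\mu(b)$, where $\mu$ is a nonzero finite positive measure on $\{b\in\mathbb R_{\ge0}^n:\sum_i b_i=d\}$.

**Theorem 4 (wider classes).** *A homogeneous $\Gamma_\alpha$-stable function is $\alpha$-FLC in each of the following cases:*

*(i) it is a continuous posynomial and $0<\alpha\le1$;*

*(ii) it is a polynomial with complex coefficients and $1/2\le\alpha\le1$.*

The main theorem of [A] is case (i) with $\alpha=1$ and $\mu$ finitely supported.

The threshold $1/2$ in (ii) is sharp. For $\alpha<1/2$, the $\Gamma_\alpha$-stable polynomial $p=x^2-2\cos(\alpha\pi)xy+y^2$ is not $\beta$-FLC for any $\beta>0$, because $\log p(x^\beta,1)$ first decreases and then tends to $+\infty$.

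## 2. A local criterion

For a homogeneous function $f$ as above and $v\in\mathbb R^n$, put
$$D=\sum_i v_i^2\,(\partial_i\log|f|)(\mathbf 1),\qquad V=\frac{d^2}{dt^2}\log|f(e^{tv})|\Big|_{t=0}.$$
Suppose that $\varphi$ is real analytic near $0$ and $\log\varphi(t)=c_1t+\frac12c_2t^2+O(t^3)$. The chain rule gives
$$\frac{d^2}{dt^2}\log|f(\varphi(tv))|\Big|_{t=0}=c_1^2V+c_2D.\tag{1}$$
For $\varphi(t)=(1+t)^\beta$ the right side is $\beta^2V-\beta D$. Hence $f$ is $\beta$-FLC if and only if
$$\beta V\le D\tag{2}$$
holds for every $v$ and every rescaling $z\mapsto f(rz)$ with $r\in\mathbb R_{>0}^n$. All our hypotheses are invariant under such rescalings. To prove Theorems 1 and 4 it therefore suffices to prove (2) for $f$ itself and a fixed $v$.

By homogeneity, a $\Gamma_\alpha$-stable polynomial is nonzero whenever all its arguments lie in one rotated copy of $\Gamma_\alpha$. We use this repeatedly.

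## 3. Proof of Theorem 1(a)

The classical proof of Gårding's theorem restricts $p$ to a line and uses the fact that all roots are real. We restrict $p$ to a parabola, chosen so that every root $\zeta$ satisfies $\operatorname{Re}\zeta^2\ge0$.

Let $\tau=\cot(\alpha\pi/2)\in(0,1)$, and put
$$\kappa=\frac{\tau^2}{2(1-\tau^2)},\qquad \varphi(t)=1+t-\kappa t^2 .$$

**Lemma 5.** *If $\operatorname{Re}\zeta^2<0$, then the set $\{\varphi(\zeta s):s\in\mathbb R\}$ lies in one rotated copy of $\Gamma_\alpha$.*

*Proof.* The set does not change when $\zeta$ is multiplied by a nonzero real number. So assume $\zeta=e^{i\vartheta}$ with $\sin\vartheta>1/\sqrt2$. Then
$$w:=ie^{-i\vartheta}\varphi(e^{i\vartheta}s)=(1+\kappa s^2)\sin\vartheta+i\big[(1-\kappa s^2)\cos\vartheta+s\big],$$
so $\operatorname{Re}w>0$. Since $(1-\kappa s^2)^2+(2\sqrt\kappa\,s)^2=(1+\kappa s^2)^2$, the Cauchy–Schwarz inequality gives
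$$\Big(\frac{\operatorname{Im}w}{\operatorname{Re}w}\Big)^2\le\frac{\cos^2\vartheta+1/(4\kappa)}{\sin^2\vartheta}<1+\frac1{2\kappa}=\frac1{\tau^2}=\tan^2\frac{\alpha\pi}2 .$$
Thus $w\in\Gamma_\alpha$. ∎

Fix $v\in\mathbb R^n$ and consider the polynomial
$$g(\zeta)=p(\varphi(\zeta v_1),\dots,\varphi(\zeta v_n)).$$
Since $g(0)=p(\mathbf 1)\ne0$, we can write $g(\zeta)=g(0)\prod_j(1-\zeta/\zeta_j)$. By Lemma 5 and stability, every root satisfies $\operatorname{Re}\zeta_j^2\ge0$. Therefore
$$\frac{d^2}{dt^2}\log|g(t)|\Big|_{t=0}=-\sum_j\operatorname{Re}\zeta_j^{-2}\le0 .$$
By (1), the left side equals $V-(1+2\kappa)D$. As $1+2\kappa=1/(1-\tau^2)$, this is (2) with $\beta=1-\tau^2$.

Finally, put $\varepsilon=1-\alpha$. The function $\tau^2=\tan^2(\pi\varepsilon/2)$ is strictly convex in $\varepsilon$ and equals $\varepsilon$ at $0$ and at $1/3$. Hence $1-\tau^2>\alpha$ for $2/3<\alpha<1$. ∎

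## 4. A boundary formula and the proof of Theorem 4

In this section $f$ is $\Gamma_\alpha$-stable, homogeneous of degree $d$, and of one of two types:

* **Type I:** $f$ is a continuous posynomial.
* **Type II:** $\alpha\ge1/2$, and $f$ is a real polynomial that is positive on $\mathbb R_{>0}^n$.

A complex polynomial $p$ reduces to type II as follows. Let $\bar p$ have the conjugate coefficients. Then $f=p\bar p$ is $\Gamma_\alpha$-stable and equals $|p|^2$ on $\mathbb R^n$. If $p$ is real, we can instead take $f=\pm p$.

The function $s\mapsto f(e^s)$ extends from $\mathbb R^n$ to an entire function. By stability and homogeneity, it has no zero in the convex tube
$$\mathcal T=\{s\in\mathbb C^n:\ \max_i\operatorname{Im}s_i-\min_i\operatorname{Im}s_i<\alpha\pi\}.$$
Let $F$ be its holomorphic logarithm on $\mathcal T$ that is real on $\mathbb R^n$. Then
$$F(\bar s)=\overline{F(s)},\qquad F(s+c\mathbf 1)=F(s)+dc\quad(c\in\mathbb C).\tag{3}$$

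Fix $0<a<\alpha$, and put
$$\theta=a\pi,\qquad S=\{re^{i\vartheta}:r>0,\ 0\le\vartheta\le\theta\},\qquad A(z)=\operatorname{Im}F(\log z)\quad(z\in S^n).$$
Thus $A$ is the continuous argument of $f$ on $S^n$.

The next lemma extends the angular contraction lemma of [A]. For type I we use a reflection argument of Michelen–Sahasrabudhe [MS] and Eremenko–Fryntov [EF] in place of Descartes' rule.

**Lemma 6.** *We have $0\le A(z)\le d\theta$ for all $z\in S^n$.*

*Proof.* By (3), $A(z)=d\theta-A(e^{i\theta}\bar z)$. So it suffices to prove $A\ge0$.

*Type I.* Write $z_j=r_je^{i\theta\sigma_j}$ with $\sigma_j\in[0,1]$. The function $E(s)=f(re^{s\sigma})$ of one variable has the form $\int e^{s\lambda}d\nu(\lambda)$ for a positive measure $\nu$ on $[0,d]$. It has no zero in the strip $|\operatorname{Im}s|<\alpha\pi$. Let $L$ be its logarithm there, real on $\mathbb R$. Then $A(z)=\operatorname{Im}L(i\theta)$.

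The function $u=\log|E|$ is subharmonic in $\mathbb C$, is $d$-Lipschitz on $\mathbb R$, and satisfies $u(x+iy)\le u(x)$. So $u(x)+d\pi-u(\cdot)$ is nonnegative and harmonic in the disc of radius $\alpha\pi$ about $x$. Harnack's inequality gives
$$u(x+iy)\ge u(x)-C\qquad(0\le y\le\theta),$$
with $C$ independent of $x$. Consequently
$$W(x+iy)=u(x+i(2\theta-y))-u(x+iy)$$
is subharmonic and bounded above on the strip $0\le y\le\theta$. It is nonpositive on $y=0$ and zero on $y=\theta$. By the Phragmén–Lindelöf principle, $W\le0$ on the strip.

Differentiating at $y=\theta$ gives $u_y(x+i\theta)\le0$. By the Cauchy–Riemann equations, $\operatorname{Im}L(x+i\theta)$ is nondecreasing in $x$.

Let $\lambda_0=\min\operatorname{supp}\nu$. As $x\to-\infty$, the probability measures $e^{x\lambda}d\nu(\lambda)/E(x)$ converge weakly to the point mass at $\lambda_0$. So $E(x+iy)/E(x)\to e^{iy\lambda_0}$ uniformly for $0\le y\le\theta$, and $\operatorname{Im}L(x+i\theta)\to\theta\lambda_0\ge0$. Hence $A(z)\ge0$.

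*Type II.* There is a unique decomposition
$$z=x+e^{i\theta}y,\qquad x,y\in\mathbb R_{\ge0}^n,\quad x+y\in\mathbb R_{>0}^n.\tag{4}$$
Let $q(u)=f(x+uy)$. If $u\neq0$ and $|\arg u|<\alpha\pi$, the coordinates of $x+uy$ are nonzero and have arguments between $0$ and $\arg u$. So $q(u)\ne0$ for such $u$.

Since $q$ is real, $q^2$ is a positive constant times a product of factors $g$, each of the form $g(u)=u$ or
$$g(u)=(1+te^{i\psi}u)(1+te^{-i\psi}u),\qquad t>0,\quad0\le\psi\le(1-\alpha)\pi\le\pi/2.\tag{5}$$
Let $A_g$ be the change in the argument of $g(e^{i\vartheta})$ as $\vartheta$ goes from $0$ to $\theta$. Then $2A(z)=\sum_gA_g$.

For $g(u)=u$ we have $A_g=\theta$. For a factor (5), the inequality $\theta+\psi<\pi$ gives
$$A_g=\arg\big(1+te^{i(\theta+\psi)}\big)+\arg\big(1+te^{i(\theta-\psi)}\big),\tag{6}$$
with principal arguments. If $\theta\ge\psi$, both terms are nonnegative. If $\theta<\psi$, then $\theta<\pi/2$ and
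$$\operatorname{Im}g(e^{i\vartheta})=2t\cos\psi\sin\vartheta+t^2\sin2\vartheta>0\qquad(0<\vartheta\le\theta).$$
So $A_g\ge0$ in all cases. ∎

We now express the slack in (2) as an integral of $A$. Section 5 needs this for a family of curves. Let either $\eta=0$, or $0<\eta\le1/200$ and $a\le3/4$. Define
$$T_\eta(z)=z\exp\Big(\eta\,\frac{1-z}{1+z}\Big),\qquad\varphi_\eta(t)=T_\eta\big((1+t)^a\big)\quad(t\in\mathbb C\setminus(-\infty,-1]).$$
For $z=re^{i\vartheta}$ with $0\le\vartheta\le3\pi/4$, we have
$$\Big|\frac{1-z}{1+z}\Big|\le\tan\frac{3\pi}8<\frac52,\qquad 0\le-\operatorname{Im}\frac{1-z}{1+z}=\frac{2r\sin\vartheta}{1+2r\cos\vartheta+r^2}\le\tan\frac\vartheta2\le2\vartheta.\tag{7}$$
By (7) and conjugation symmetry, $\arg\varphi_\eta(t)$ lies between $0$ and $a\arg(1+t)$. Also $\log T_\eta(e^s)=s-\eta\tanh(s/2)$, so
$$\log\varphi_\eta(t)=\gamma\log(1+t)+O(t^3),\qquad\gamma=a(1-\eta/2).\tag{8}$$
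For real $t$ with all $tv_j\ne-1$, let
$$w_\eta(t)=\big(\varphi_\eta(tv_j+i0)\big)_{j=1}^n\in S^n,$$
where $+i0$ denotes the limit from the upper half-plane.

**Proposition 7.** *With $\gamma$ as in (8),*
$$\gamma D-\gamma^2V=\frac2\pi\int_{\mathbb R}A(w_\eta(t))\,\frac{dt}{|t|^3}.\tag{9}$$

*Proof.* Let $\operatorname{Im}\zeta>0$ and $\omega=\arg\zeta$. Each $\arg(1+\zeta v_j)$ lies in $[\omega-\pi,\omega]$. So each $\arg\varphi_\eta(\zeta v_j)$ lies in $[a(\omega-\pi),a\omega]$, an interval of length $\theta$ that contains $0$. Hence
$$G(\zeta)=F\big(\log\varphi_\eta(\zeta v)\big)$$
is holomorphic in the upper half-plane, and $|\operatorname{Im}G|\le d\theta$ by (3) and Lemma 6.

The function $G$ extends holomorphically near $0$, and continuously to the real line outside the finitely many points $-1/v_j$. The boundary value of $\varphi_\eta(\zeta v)$ at $\zeta=t$ is $w_\eta(t)$ for $t<0$ and $\overline{w_\eta(t)}$ for $t>0$. By (3),
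$$\operatorname{Im}G(t)=-\operatorname{sgn}(t)\,A(w_\eta(t)),$$
and this vanishes near $t=0$.

The bounded harmonic function $\operatorname{Im}G$ is the Poisson integral of these boundary values. Taking the normal derivative at a real point $\xi$ near $0$ gives
$$G'(\xi)=\frac1\pi\int_{\mathbb R}\frac{\operatorname{Im}G(t)}{(t-\xi)^2}\,dt .$$
Thus $G''(0)=-\frac2\pi\int A(w_\eta(t))\,|t|^{-3}dt$. By (1) and (8), $G''(0)=\gamma^2V-\gamma D$. ∎

**Proof of Theorem 4.** Take $\eta=0$ in (9). Lemma 6 gives
$$aV\le D.\tag{10}$$
Let $a\uparrow\alpha$ and apply criterion (2). ∎

## 5. Proof of Theorem 1(b)

We compare the integrals (9) for $\eta=0$ and for a small $\eta>0$. The second is at least a fixed multiple of $D$, because $\gamma<a$. For polynomials its integrand is bounded by a multiple of the first integrand. This forces slack in (10).

Throughout this section $f$ is of type II, and
$$\tfrac12\le a<\alpha\le\tfrac34,\qquad\delta=2\alpha-1\in(0,\tfrac12],\qquad h_j=\partial_jf/f .$$
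For $z\in S^n$ decomposed as in (4), put $M(z)=\sum_jy_jh_j(x+y)$.

**Lemma 8.** *For $z\in S^n$ we have $\frac\delta2M(z)\le A(z)\le9\pi M(z)$.*

*Proof.* Use the factorization of $q^2$ from Lemma 6, and put $M_g=g'(1)/g(1)$. Then $2M(z)=\sum_gM_g$, so it suffices to treat each factor. For $g(u)=u$ we have $A_g=\theta$ and $M_g=1$, and both bounds hold. For a factor (5),
$$M_g=\frac{2t(\cos\psi+t)}{1+2t\cos\psi+t^2}=1-\frac{1-t^2}{1+2t\cos\psi+t^2}.$$

*Lower bound.* For $0\le\omega<\pi$,
$$\arg(1+te^{i\omega})\ge\sin\arg(1+te^{i\omega})\ge\frac{t\sin\omega}{1+t}.$$
We have $\theta\ge\pi/2\ge\psi$ and $\sin\theta\ge1/\sqrt2$. Also $\cos\psi\ge\sin(\delta\pi/2)\ge\sqrt2\,\delta$. So (6) gives
$$A_g\ge\frac{2t\sin\theta\cos\psi}{1+t}\ge\frac{2\delta t}{1+t}.$$
On the other hand, $M_g\le2t(1+t)/(1+t^2)\le4t/(1+t)$.

*Upper bound.* If $t\ge1/2$, then $M_g\ge2/5$ and $A_g\le2\pi$. If $t\le1/2$, then $|g|\ge1/4$ and $|g'|\le g'(1)$ on the unit circle, while $g(1)\le9/4$. Hence $A_g\le4\pi g'(1)\le9\pi M_g$. ∎

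**Lemma 9.** *Let $K=1/\delta$. If $f$ is multi-affine, one may instead take $K=4$. For all $r,\tilde r\in\mathbb R_{>0}^n$ and all $j$,*
$$0\le h_j(\tilde r)\le\exp\big(K\|\log\tilde r-\log r\|_\infty\big)\,h_j(r).$$

*Proof.* Let $0<\sigma\le\pi/4$, and let $z$ have nonzero coordinates with all $|\arg z_l|<\sigma$. If $u=0$ or $|\arg u|\le\alpha\pi-\sigma$, the coordinates of $z+ue_j$ lie in one rotated copy of $\Gamma_\alpha$. So the roots $u_k$ of $u\mapsto f(z+ue_j)$ are nonzero and satisfy $|\arg u_k|>\alpha\pi-\sigma$. Moreover,
$$h_j(z)=-\sum_k1/u_k .$$

Write $\tilde r=re^{s_0b}$, where $b$ is real, $\|b\|_\infty\le1$ and $s_0=\|\log\tilde r-\log r\|_\infty$. Consider $h(s)=h_j(re^{sb})$ on the strip $|\operatorname{Im}s|<\sigma$. Every nonnegative harmonic function $H$ on this strip satisfies
$$H(s_0)\le e^{\pi s_0/(2\sigma)}H(0).$$
This is Harnack's inequality in the right half-plane, transported by $s\mapsto e^{\pi s/(2\sigma)}$.

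In the general case take $\sigma=\delta\pi/2$, so that $\alpha\pi-\sigma=\pi/2$. Then $H=\operatorname{Re}h\ge0$, and the claim follows with $K=1/\delta$.

In the multi-affine case take $\sigma=\pi/4$. There is at most one root $u_k$, and it is not a positive real number. So $h$ omits $(-\infty,0)$. If $h$ is constant, the claim is clear. Otherwise $h$ also omits $0$, by the open mapping theorem. Taking $H=\operatorname{Re}\sqrt h$ gives the claim with $K=4$. ∎

Now set $\eta=1/(100K)\le1/200$. Fix a real $t$ with all $tv_j\neq-1$, and put
$$w=w_0(t),\qquad \tilde w=w_\eta(t)=T_\eta(w),\qquad r_j=|w_j|,\qquad I=\{j:tv_j<-1\}.$$
Then $w_j=r_je^{i\theta}$ for $j\in I$, and $w_j=r_j$ otherwise. Thus $M(w)=\sum_{j\in I}r_jh_j(r)$.

Decompose $\tilde w=\tilde x+e^{i\theta}\tilde y$ as in (4), and put $\tilde r=\tilde x+\tilde y$. Then $\tilde y_j=0$ for $j\notin I$, and $0\le\tilde y_j\le\tilde r_j$ for $j\in I$.

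The real-linear map $z\mapsto\operatorname{Re}(e^{-i\theta/2}z)/\cos(\theta/2)$ sends $w_j$ to $r_j$ and $\tilde w_j$ to $\tilde r_j$. By (7),
$$|\tilde r_j-r_j|\le\frac{e^{5\eta/2}-1}{\cos(3\pi/8)}\,r_j\le7\eta\,r_j .$$
Hence $\|\log\tilde r-\log r\|_\infty\le8\eta$. Lemma 9 gives
$$M(\tilde w)\le e^{8\eta+8K\eta}M(w)\le e^{0.12}M(w).$$
Applying Lemma 8 twice,
$$A(\tilde w)\le9\pi e^{0.12}\cdot\frac2\delta\,A(w)\le\frac{70}\delta\,A(w).$$

Integrate this inequality using Proposition 7, and then use (10). Since $D\ge0$ by Lemma 9, we obtain
$$aD-a^2V\ \ge\ \frac\delta{70}(\gamma D-\gamma^2V)\ \ge\ \frac\delta{70}\,\gamma\Big(1-\frac\gamma a\Big)D\ =\ \frac{\delta\gamma\eta}{140}D\ \ge\ \frac{a\delta\eta}{150}D .$$
Divide by $a$ and let $a\uparrow\alpha$. This gives $\alpha V\le(1-\delta\eta/150)D$. So (2) holds for every $0<\beta\le\alpha(1+\delta\eta/150)$, and in particular for
$$0<\beta\le\alpha+\frac{\delta}{30000\,K}.$$
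The choices $K=1/\delta$ and $K=4$ give the two assertions of Theorem 1(b). ∎

## 6. Proof of Theorem 2

### 6.1. The range $1/2\le\alpha<1$

Put $c=-\cos\alpha\pi\in[0,1)$ and $s=\sin\alpha\pi$. Let
$$p=x_1x_2+y_1y_2+c(x_1y_2+x_2y_1).$$
Let $v$ equal $1$ on $x_1,x_2$ and $-1$ on $y_1,y_2$. Then $D=2$ by Euler's identity. Since $p(e^{tv})=2\cosh2t+2c$, we have $V=4/(1+c)$. So (2) forces
$$\beta\le\frac{1+c}2=\sin^2\frac{\alpha\pi}2 .$$

It remains to check stability. For a point of $\Gamma_\alpha^4$, the ratios $u=x_1/y_1$ and $w=x_2/y_2$ have arguments in $(-\alpha\pi,\alpha\pi)$, and
$$p=y_1y_2(1+cw)\Big(1+u\,\frac{w+c}{1+cw}\Big).$$
So it suffices to show $\big|\arg\frac{w+c}{1+cw}\big|\le(1-\alpha)\pi$.

By symmetry, let $w=re^{i\vartheta}$ with $0\le\vartheta<\alpha\pi$. The quotient is a positive multiple of
$$Z=(w+c)(1+c\bar w)=c(1+r^2)+(1+c^2)r\cos\vartheta+is^2r\sin\vartheta .$$
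We have $\operatorname{Im}Z\ge0$. Using $1+r^2\ge2r$,
$$s\operatorname{Re}Z-c\operatorname{Im}Z\ge rs\big[2c+\cos\vartheta-c\cos(\alpha\pi-\vartheta)\big]\ge rs(c+\cos\vartheta)>0 .$$
Hence $0\le\arg Z<(1-\alpha)\pi$. ∎

### 6.2. The range $0<\alpha<1/2$

We approximate the logarithm of $1+z^{1/\alpha}$ by normalized logarithms of polynomials with positive coefficients. The scheme follows Bergweiler and Eremenko [BE]: discretize a Riesz measure, add a small mass at $-1$, and apply the theorem below. We need in addition that the whole sector stay free of zeros.

**Theorem (De Angelis [D]; see [BE, Theorem A]).** *Let $f(z)=a_0+\dots+a_\ell z^\ell$ be a real polynomial with $a_0,a_1,a_{\ell-1},a_\ell>0$. Suppose that $|f(z)|<f(|z|)$ for all $z\notin[0,\infty)$. Then all coefficients of some power of $f$ are positive.*

**Step 1: a potential.** Put $\rho=1/\alpha>2$, and let
$$\Sigma=\{w\neq0:|\arg w|\ge\alpha\pi\},$$
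with arguments in $(-\pi,\pi]$. Since $2\alpha\pi<\pi$, we can define $U(0)=0$ and
$$U(z)=\begin{cases}\alpha\log|1+z^\rho|,&|\arg z|\le2\alpha\pi,\\ \alpha\log(1+|z|^\rho),&|\arg z|\ge2\alpha\pi.\end{cases}$$
Both pieces are subharmonic. They agree, together with their first derivatives, on the rays $|\arg z|=2\alpha\pi$. Also $U(z)=O(|z|^\rho)$ near $0$. Hence $U$ is subharmonic in $\mathbb C$. It is harmonic in $|\arg z|<\alpha\pi$, and
$$U(z)\le U(|z|),\qquad U(\bar z)=U(z),\qquad U(1/z)=U(z)-\log|z| .$$

In particular $U(z)=\log|z|+o(1)$ at infinity, so the Riesz measure $\mu$ of $U$ is a probability measure. Jensen's formula gives $\mu\{|w|\le r\}=O(r^\rho)$ as $r\to0$. Thus $\mu$ is carried by $\Sigma$ and $\int|w|^{-1}d\mu<\infty$. The measure $\mu$ is invariant under conjugation and under inversion.

Put $Q_w(z)=(1-z/w)(1-z/\bar w)$. A subharmonic function of logarithmic growth is the potential of its Riesz measure plus a constant (see [BE, §2]). Since $U(0)=0$,
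$$U(z)=\frac12\int\log|Q_w(z)|\,d\mu(w).\tag{11}$$

**Step 2: a kernel.** Let $B=[0,1]\times[0,\pi]$. For $(r,\vartheta)\in B$ and $w=|w|e^{i\psi}\in\Sigma$, put $t=r/|w|$ and $\sigma=r(1-\cos\vartheta)$. Direct expansion gives
$$\frac{|Q_w(re^{i\vartheta})|^2}{Q_w(r)^2}=1+\frac{\sigma R}{|w|},\qquad R=\frac{4\big[(1+t^2)\cos\psi-t(1+\cos\vartheta)\big]}{(1-2t\cos\psi+t^2)^2}.\tag{12}$$
Since $1-2t\cos\psi+t^2\ge(1-\cos\alpha\pi)(1+t^2)$, the quantity $R$ is bounded in terms of $\alpha$ alone. For $\sigma>0$ define
$$k(r,\vartheta;w)=\frac1\sigma\log\frac{Q_w(r)}{|Q_w(re^{i\vartheta})|}=-\frac1{2\sigma}\log\Big(1+\frac{\sigma R}{|w|}\Big),$$
and for $\sigma=0$ set $k=-R/(2|w|)$. Then $k:B\times\Sigma\to(-\infty,\infty]$ is continuous. For a constant $C=C(\alpha)$ it has the following properties.

1. $k\ge-R/(2|w|)\ge-C/|w|$.
2. $|k|\le C/|w|$ when $\vartheta\le\alpha\pi/2$, because the ratio in (12) is then bounded away from $0$.
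3. $k(0,\vartheta;w)=Q_w'(0)$, independently of $\vartheta$.
4. $k(r,\vartheta;-1)\ge2(1+r^2)/(1+r)^4\ge1/4$.

We claim that
$$\int k(r,\vartheta;w)\,d\mu(w)\ge0\qquad\text{on }B.\tag{13}$$
For $\sigma>0$, the integral equals $2(U(r)-U(re^{i\vartheta}))/\sigma\ge0$ by (11). The case $\vartheta=0$ follows by dominated convergence, using property 2. The case $r=0$ then follows from property 3.

**Step 3: discretization.** Sample $w_1,w_2,\dots$ independently from $\mu$. Let $\mu_N$ be the empirical measure of the $2N$ points $w_1,1/w_1,\dots,w_N,1/w_N$. By the strong law of large numbers, we can fix an outcome for which $\mu_N\to\mu$ weakly on $\Sigma$ and $\int|w|^{-1}d\mu_N\to\int|w|^{-1}d\mu$. Then
$$\liminf_{N\to\infty}\ \inf_{b\in B}\int k(b;w)\,d\mu_N(w)\ge0 .\tag{14}$$
Indeed, suppose $b_N\to b$ in the compact set $B$ along a subsequence. The product of the point mass at $b_N$ with $\mu_N$ converges weakly to the product of the point mass at $b$ with $\mu$. Apply the portmanteau theorem to the nonnegative lower semicontinuous function $k+C/|w|$. Together with (13), it gives $\liminf\int k(b_N;w)\,d\mu_N\ge0$, which proves (14).

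Fix $\eta>0$, let $m_N=\lceil\eta N\rceil$, and define the real polynomial
$$f_N=Q_{-1}^{\,m_N}\prod_{j=1}^NQ_{w_j}Q_{1/w_j},\qquad\ell_N=\deg f_N=4N+2m_N .$$
Its zeros lie in $\Sigma$ and are invariant under inversion. Its constant and leading coefficients are $1$. Hence $z^{\ell_N}f_N(1/z)=f_N(z)$.

By (14) and property 4, the sum of $k(b;w)$ over all factors $Q_w$ of $f_N$ is at least $N(\eta/4-o(1))$, uniformly in $b\in B$. For large $N$ this is positive. Therefore $f_N'(0)>0$, and $|f_N(z)|<f_N(|z|)$ whenever $|z|\le1$ and $z\notin[0,\infty)$. Inversion symmetry extends this inequality to $|z|>1$ and shows that the coefficient of $z^{\ell_N-1}$ is positive.

By De Angelis's theorem, some power $f_N^m$ has positive coefficients.

**Step 4: the exponent.** The homogeneous polynomial
$$p_N(x,y)=\big(y^{\ell_N}f_N(x/y)\big)^m$$
has positive coefficients. It is $\Gamma_\alpha$-stable, because $|\arg(x/y)|<\alpha\pi$ on $\Gamma_\alpha^2$.

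Take $v=(1,-1)$. Then $D=m\ell_N$, and $V=4m\,\frac{d^2}{ds^2}\log f_N(e^s)\big|_{s=0}$. The function
$$\chi(w)=\frac{d^2}{ds^2}\log Q_w(e^s)\Big|_{s=0}=-2\operatorname{Re}\frac{w}{(1-w)^2}$$
is bounded and continuous on $\Sigma$, and $\chi(-1)=1/2$. Differentiating (11) gives
$$\int\chi\,d\mu=2\,\frac{d^2}{ds^2}\,\alpha\log(1+e^{\rho s})\Big|_{s=0}=\frac\rho2 .$$
Therefore
$$\frac VD=\frac{8N\int\chi\,d\mu_N+2m_N}{4N+2m_N}\ \longrightarrow\ \frac{2\rho+\eta}{2+\eta}.$$
If $\beta>\alpha$, then $\beta\rho>1$. For small $\eta$ and large $N$ we obtain $\beta V>D$, so $p_N$ is not $\beta$-FLC. ∎

## 7. An application to determinantal point processes

**Corollary 10.** *Let $L=P+J$ be a real $n\times n$ matrix, with $P$ symmetric positive definite and $J$ skew-symmetric. Suppose that $\|P^{-1/2}JP^{-1/2}\|\le\tau$, where $0<\tau<1$. Then for $1\le k\le n$ the polynomial*
$$g(z)=\sum_{|I|=k}\det(L_{I,I})\prod_{i\in I}z_i$$
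*is $(1-\tau^2)$-FLC.*

*Proof.* Put $\alpha=1-\frac2\pi\arctan\tau$, so that $\cot(\alpha\pi/2)=\tau$. Let $z\in\Gamma_\alpha^n$ and $Z=\operatorname{diag}(z)$. If $ZL\xi=\lambda\xi$ with $\xi\ne0$, then
$$\lambda=\frac{\xi^*L\xi}{\xi^*Z^{-1}\xi}.$$
The numerator is nonzero, with argument at most $\arctan\tau$ in absolute value. The denominator lies in $\Gamma_\alpha$. So every eigenvalue $\lambda_j$ of $ZL$ has positive real part.

The value $g(z)$ is the $k$-th elementary symmetric function of these eigenvalues. It is nonzero, by the Gauss–Lucas theorem applied to the $(n-k)$-th derivative of $\prod_j(u+\lambda_j)$ at $u=0$. Thus $g$ is $\Gamma_\alpha$-stable, and Theorem 1(a) applies. ∎

The theorem of [A] gives the exponent $1-\frac2\pi\arctan\tau$ for this polynomial. Corollary 10 is stronger whenever $\tau<1/\sqrt3$.

By [ADVY], given the marginal estimates and the sampling oracle assumed there, sampling from a $\beta$-FLC distribution on $k$-subsets of $[n]$ reduces to sampling on domains of size $n^{1-\beta}\operatorname{poly}(k)$. For the nonsymmetric $k$-DPP with kernel $L$, the domain size therefore becomes $n^{\tau^2}\operatorname{poly}(k)$ in place of $n^{(2/\pi)\arctan\tau}\operatorname{poly}(k)$. At $\tau=0.1$ the exponent of $n$ drops from about $0.063$ to $0.01$.
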